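\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\Chat{\hat\CC}
\def\FFF{{\cal F}}
\def\HHH{{\cal H}}
\def\NNN{{\cal N}}
\def\XXX{{\cal X}}
\def\eps{\varepsilon}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\dist{\mathop{\rm dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{{\sc Proof.}}{$\;\square$ \vskip .2in}
\def\Definition{\smallbreak\noindent{\bf Definition: \ }}

\begin{document}
\title{Invariant line fields in the family $\lambda\tan z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if $\lambda^2$ is real and the Julia set of $\lambda\tan z$ is the sphere, then this map carries no invariant line field. No assumption is made on the recurrence or the combinatorics of the asymptotic values. It follows that every component of the J-stable set that meets the real or the imaginary axis is hyperbolic, and that both axes lie in the closure of the hyperbolic parameters.
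\end{abstract}

\section{Introduction}

A description of the hyperbolic components of a holomorphic family accounts for all of its stable behavior only if there are no other stable components. For the tangent family $\FFF=\{\lambda\tan z\}$, Keen and Kotus \cite{KK} showed that the bounded hyperbolic components, apart from the punctured unit disk, are arranged in pairs around {\em virtual centers}, the parameters for which the asymptotic values are prepoles. They conjectured that there are no other stable components, and reduced this Density Conjecture to the absence of invariant line fields. The local picture has since been refined. Fagella and Keen \cite{FK} extended the description of the components to other families. Chen, Jiang and Keen studied the bifurcations along the imaginary axis, where they found an infinitely renormalizable map \cite{CJK1}, and proved transversality at the virtual centers \cite{CJK2}. Astorg, Benini and Fagella \cite{ABF} constructed a universal model for the bifurcations of asymptotic values.

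Less is known about the conjecture. The closest earlier result is due to Rempe and van Strien \cite{RvS1}, who extended work of Graczyk, Kotus and \'Swi\c{a}tek \cite{GKS}. Applied to $\FFF$, it rules out invariant line fields if the finite part of the postsingular set is bounded, or if the radial Julia set has positive area. This leaves open the maps with recurrent asymptotic values.

In the quadratic family, McMullen \cite{Mc} proved that a stable component meeting the real axis is hyperbolic, whatever the recurrence of the critical point. Shen \cite{Sh} proved a corresponding theorem for real rational maps, and Rempe-Gillen and van Strien \cite{RvS2} treated large classes of real entire functions. These proofs use the fact that the real critical points have finite order. In $\FFF$ the interesting real dynamics occur for $\lambda=it$, and are those of $x\mapsto t\tanh(t\tan x)$. This map has a flat singularity at each pole of $\tan x$. The limiting maps of Levin and \'Swi\c{a}tek \cite{LS} show how different the geometry near such a singularity can be.

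We prove the analogue of McMullen's theorem for $\FFF$ (theorems~\ref{thm:main} and~\ref{thm:param}):
\begin{quote}
{\em If $\lambda^2\in\RR$ and the Julia set of $\lambda\tan z$ is the sphere, there is no invariant line field. Every J-stable parameter on the real or imaginary axis is hyperbolic, and every other parameter on these axes is a limit of virtual centers.}
\end{quote}
We do not prove the Density Conjecture off the axes. Nor do we prove that the hyperbolic parameters are dense {\em within} the imaginary axis, since the hyperbolic parameters we find near a point of the axis need not be imaginary.

The proof uses neither renormalization nor complex a priori bounds. We first show that almost every orbit has unbounded real part. Far from the imaginary axis, periodicity forces the inverse branches to be almost affine wherever there is a line field. Hardy's inequality shows that they cannot be almost affine on most of the area, because their images have locally finite area. Several ingredients are borrowed. The blow-up of a line field at a point of almost continuity is McMullen's \cite{Mc}. The use of closest returns together with the negative Schwarzian derivative goes back to Guckenheimer \cite{G}, and the Schwarz lemma in slit planes to Sullivan (see \cite{MS}).

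The paper is organized as follows. Section 2 lists the facts we quote, and section 3 describes the maps with imaginary parameter. In section 4 we prove the one estimate on the real dynamics that we need. In section 5 we use it to show that almost every orbit has unbounded real part. In section 6 we rule out invariant line fields, and in section 7 we return to the parameter plane.

\section{Basics}

Let $f_\lambda(z)=\lambda\tan z$ for $\lambda\in\CC-\{0\}$, and let $J_\lambda$ be its Julia set. The map $f_\lambda:\CC\to\Chat-\{\pm\lambda i\}$ is a universal covering. Consequently a branch of $f_\lambda^{-n}$ continues univalently to any simply connected domain that misses the orbits of the asymptotic values $\pm\lambda i$. A point $z$ is a {\em prepole of order $n$} if $f_\lambda^n(z)=\infty$. We write $D(z,r)$ for a Euclidean disk.

\Definition A parameter is {\em hyperbolic} if $f_\lambda$ has an attracting cycle; $\HHH$ is the set of these parameters. A parameter is {\em J-stable} if, in a neighborhood of it, $J_\lambda$ moves by a holomorphic motion that respects the dynamics. A {\em Beltrami differential invariant under $f$} is a function $\mu\in L^\infty(\CC)$ such that
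\begin{equation}\label{eqn:inv}
\mu(f(z))\,\frac{\overline{f'(z)}}{f'(z)}=\mu(z)\quad\mbox{almost everywhere.}
\end{equation}
An {\em invariant line field} is such a $\mu$ with $|\mu|=1$ on a set of positive area and $\mu=0$ elsewhere.
\smallbreak

We use the following results from \cite[sections 2, 5, 7 and 8]{KK}.
\begin{enumerate}
\item[(K1)] The Julia set is the closure of the prepoles.
\item[(K2)] If $\lambda$ is real and $|\lambda|\neq1$, then $\lambda$ is hyperbolic.
\item[(K3)] The components of $\HHH$ are components of the J-stable set. In any other component, $J_\lambda=\Chat$.
\item[(K4)] If $\lambda$ is J-stable, all nearby maps of $\FFF$ are quasiconformally conjugate to $f_\lambda$.
\item[(K5)] If $\lambda i$ is a prepole of $f_\lambda$, then $\lambda$ is a common boundary point, the virtual center, of a pair of hyperbolic components.
\end{enumerate}

\section{Imaginary parameters}

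\subsection{Symmetry}

Complex conjugation conjugates $f_{it}$ to $f_{-it}$. From here until theorem~\ref{thm:main} we fix
$$f(z)=it\tan z,\qquad t>0,\qquad\mbox{and assume that the Julia set of $f$ is $\Chat$.}$$
By (K1) the prepoles are dense in the plane. The asymptotic values are $\pm t$. The map $f$ sends $\RR$ to $i\RR\cup\{\infty\}$ and sends $i\RR$ to $(-t,t)$. So the orbits of $\pm t$ lie in $[-t,t]\cup i\RR\cup\{\infty\}$, with the odd iterates in $i\RR\cup\{\infty\}$. Set
$$\XXX=\RR\cup i\RR,\qquad g(z)=-f^2(z)=t\tanh(t\tan z).$$
The map $g$ is odd and $\pi$-periodic, and $f^{2k}=(-1)^kg^k$. The word {\em pole} always means a point of $\pi/2+\pi\ZZ$. Between two consecutive poles, $g$ is an increasing diffeomorphism onto $(-t,t)$. We say that $g^k$ is {\em defined} at a real point $x$ if none of $x,g(x),\ldots,g^{k-1}(x)$ is a pole.

Recall that an increasing $C^1$ map of a compact interval into itself has a fixed point where its derivative is at most $1$.

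\begin{lemma}\label{lem:repel}
We have $t\geq\pi/2$. If $x\in\RR$, $n\geq1$ and $g^n(x)\in\pm x+\pi\ZZ$, then $(g^n)'(x)>1$.
\end{lemma}
\begin{proof}
The point $y=g^n(x)$ satisfies $g^n(y)=\pm y$. It is therefore fixed by $g^{2n}=f^{4n}$, with multiplier $(g^n)'(x)^2$. This multiplier exceeds $1$, since $f$ has no attracting or parabolic cycle. If $t<\pi/2$, then $g$ is an increasing map of $[0,t]$ into itself, which contradicts what we have just shown.
\end{proof}

\subsection{Inverse branches}

For an interval $I=(\alpha,\beta)$, let $D(I)$ be the disk with diameter $I$. The hyperbolic metric of $I$ has density
$$\omega_I(x)=\frac{\beta-\alpha}{|x-\alpha|\,|x-\beta|}.$$
This metric is M\"obius invariant, and the same formula gives the metric of the complementary arc of $\RR\cup\{\infty\}$.

\begin{lemma}\label{lem:pick}
Let $\psi$ be a real branch of $g^{-k}$ on a bounded open interval $I$. Then $\psi$ extends holomorphically to $D(I)$ and $\psi(D(I))\subset D(\psi(I))$. Moreover $\psi:I\to\psi(I)$ does not increase hyperbolic lengths.
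\end{lemma}
\begin{proof}
The real branches of $g^{-1}$ are
$$z\mapsto j\pi+\arctan\big(t^{-1}\mathop{\rm artanh}(z/t)\big),\qquad j\in\ZZ.$$
On $(\CC-\RR)\cup(-t,t)$ the argument of $\arctan$ has imaginary part less than $\pi/(2t)\leq1$ in absolute value. So these branches are holomorphic there, and they preserve the upper and lower half planes. Hence $\psi$ extends to a map from $\CC_I=(\CC-\RR)\cup I$ into $\CC_{\psi(I)}$. The Poincar\'e metric of $\CC_I$ restricts on $I$ to a fixed multiple of $\omega_I$, and $D(I)$ is the set of points within a fixed Poincar\'e distance of $I$. Both assertions now follow from the Schwarz lemma.
\end{proof}

The Schwarzian derivative of $g$ on the real axis is $2-2t^2\sec^4x<0$. We shall use the minimum principle: the derivative of an increasing map with negative Schwarzian derivative has no interior local minimum \cite{MS}.

\begin{lemma}\label{lem:homt}
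There is no $r>0$ such that all the iterates of $g$ are defined on $[t-r,t]$.
\end{lemma}
\begin{proof}
Suppose there is, and let $I=[t-r,t]$ and $I_n=g^n(I)$.

Assume first that $I_n\cap\pm I_m=\emptyset$ whenever $n\neq m$. Then $\sum|I_n|<\infty$. Since $g$ maps the points near a pole into $\pm I$, the $I_n$ stay a definite distance from the poles. So $g''/g'$ is bounded on a complex neighborhood of definite size of $\bigcup I_n$. We now use the classical argument of Schwartz. The maps $g^n$ have uniformly bounded distortion on $I$, so $\sum(g^n)'(t)<\infty$. For small $\eta$ it follows by induction that $g^n$ is holomorphic on $D(t,\eta)$, with $|(g^n)'|\leq2(g^n)'(t)$ there, and that $g^n(D(t,\eta))$ stays in the above neighborhood. Thus $D(t,\eta)$ contains no prepole, a contradiction.

Otherwise $G(I_m)$ meets $I_m$ for some $m\geq0$ and some $G=\pm g^k$ with $k\geq1$. Then $U=\bigcup_{l\geq 0} G^l(I_m)$ is a bounded interval on which all iterates of $g$ are defined, and $G^2=g^{2k}$ is an increasing map of $U$ into itself. Take $x\in U$ not fixed by $G^2$. Its orbit under $G^2$ converges strictly monotonically to a point $x_*$. If $g^{2k}$ is defined at $x_*$, then $x_*$ is a fixed point with multiplier at most $1$, contrary to lemma~\ref{lem:repel}. If not, $g^j(x_*)$ is a pole for some $j<2k$. Taking the one-sided limit along the orbit gives $x_*=\pm g^{2k-j-1}(t)$. Then $t$ eventually lands on a pole, contrary to assumption.
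\end{proof}

\section{The Dynamic Plane: returns on the real axis}

\subsection{Heights}

\Definition The {\em height} of $x\in\RR$ is $t/d\in[s_0,\infty]$, where $d$ is the distance from $x$ to the nearest pole and $s_0=2t/\pi$. For $s\geq s_0$ let $x(s)=\pi/2-t/s$, and let $H_n(s)$ be the height of $g^n(x(s))$. For $n\geq 1$, let $a_n=H_n(\infty)$ be the height of $g^{n-1}(t)$. We call $H_n$ {\em regular} on an interval if $H_1,\ldots,H_n$ are all finite there.
\smallbreak

The height determines a point up to sign and translation by $\pi\ZZ$. So $H_{n+m}=H_m\circ H_n$ wherever $H_n$ is finite and both sides are defined. If $H_n$ is regular and greater than $s_0$ on an interval, it is strictly monotone there. At a fixed point $s>s_0$ of $H_n$, the chain rule and lemma~\ref{lem:repel} give
\begin{equation}\label{eqn:rep}
|H_n'(s)|=(g^n)'(x(s))>1.
\end{equation}
The map $s\mapsto g(x(s))$ takes $[s,\infty]$ onto $[t-w(s),t]$, where
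\begin{equation}\label{eqn:w}
w(s)=t-t\tanh\big(t\cot(t/s)\big)=2te^{-2s}(1+o(1))\quad\mbox{as }s\to\infty.
\end{equation}
Thus the values of $H_n$ on $[s,\infty]$ are the heights of the points of $g^{n-1}([t-w(s),t])$.

\begin{lemma}\label{lem:trap}
If $s>s_0$, $n\geq1$ and $H_n$ is regular on $[s,\infty]$, then it takes a value less than $s$ there.
\end{lemma}
\begin{proof}
Otherwise $H_n$ maps $[s,\infty]$ monotonically into a compact interval $[s,s']$. Then $H_{2n}$ is an increasing map of $[s,s']$ into itself, contrary to (\ref{eqn:rep}).
\end{proof}

\subsection{Gaps}

\Definition Let $\NNN$ be the set of finite $s\geq s_0$ such that $H_n(s)\leq s$ for all $n$. It is closed and contains $s_0$. A {\em gap} is a component of $[s_0,\infty)-\NNN$.

\begin{lemma}\label{lem:gap}
For each gap $M$ there is an $n\geq1$, its {\em return time}, such that for all $s\in M$ we have $H_n(s)>s$ and $H_j(s)<s$ for $0<j<n$. If $M=(y,y')$ with $s_0<y<y'<\infty$, then
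\begin{enumerate}
\item $H_j(y')\notin M$ for all $j$, and
\item for every $s\in M$ at which $H_n$ is finite,
$$|H_n'(s)|\geq1+\frac{H_n(s)-s}{2|M|}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\in M$ let $n$ be the first index with $H_n(s)>s$. If $H_j(s)=s$ for some $0<j<n$, the sequence of heights would be periodic and $s$ would lie in $\NNN$. So the earlier inequalities are strict. Hence $n$ is locally constant, and so constant on $M$.

Now let $M=(y,y')$. Since $y,y'\in\NNN$, continuity gives $H_n(y)=y$ and $H_n(y')=y'$. If $s\in M$ and $0<j<n$, then $s'=H_j(s)$ is not in $M$. Indeed $H_{n-j}(s')>s>s'$, which is impossible for a point with return time $n$. Letting $s\to y'$ shows that $H_j(y')\notin M$ for $0<j<n$. This proves 1, because $H_n(y')=y'$.

Since $H_n>s_0$ on $[y,y']$, the interval $g^n(x([y,y']))$ misses $\pi\ZZ$. So it lies within $\pi/2$ of a single pole $c$. Set
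$$\Theta(s)=\frac{t}{c-g^n(x(s))}.$$
Then $|\Theta|=H_n$, and $\Theta$ is an orientation preserving diffeomorphism of $[y,y']$ onto an arc of $\RR\cup\{\infty\}$ that misses $0$. It has negative Schwarzian derivative. The inequality $|\Theta(s)|>s$ just to the right of $y$ forces $\Theta(y)=y$. If $\Theta(y')=y'$, the same inequality just to the left of $y'$ gives $\Theta'(y')\leq1$, contrary to (\ref{eqn:rep}). Hence $\Theta(y')=-y'$. So $\Theta$ maps $M$ onto the arc $A=(y,\infty]\cup(-\infty,-y')$, and $\Theta(p)=\infty$ for one point $p\in M$. By lemma~\ref{lem:pick},
$$\Theta'(s)\geq\frac{\omega_M(s)}{\omega_A(\Theta(s))}.$$

Write $s'=H_n(s)$. If $s<p$, then $\omega_M(s)\geq1/(s-y)$ and $\omega_A(s')\leq1/(s'-y)$. So
$$\Theta'(s)\geq\frac{s'-y}{s-y}\geq1+\frac{s'-s}{|M|}.$$
If $s>p$, set $u=y'-s$ and $u'=s'-y'$. By (\ref{eqn:rep}) and the minimum principle, $\Theta'>1$ on $(p,y']$, so $u'\geq u$. Since $\omega_A(-s')\leq1/u'$,
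$$\Theta'(s)\geq\frac{u'}{u}\cdot\frac{|M|}{|M|-u}\geq\frac{u'}{u}\Big(1+\frac{u}{|M|}\Big)\geq1+\frac{u'}{|M|}.$$
This proves 2, because $s'-s=u+u'\leq2u'$.
\end{proof}

\subsection{Closest returns}

Lemma~\ref{lem:trap} says that $[S,\infty]$ cannot return inside itself. The next proposition says that it cannot come very close to doing so for every large $S$. It replaces the real a priori bounds of the non-flat theory. From now on $\eps=1/100$.

\begin{prop}\label{prop:real}
There are arbitrarily large $S$ for which no $H_m$, $m\geq1$, is regular on $[S,\infty]$ with all its values there in $(S-\eps,S+\eps)$.
\end{prop}
\begin{proof}
Suppose that such an $m=m(S)$ exists for every large $S$. Since $a_{m(S)}>S-\eps$, all the $a_n$ are finite and they are unbounded. We also have
\begin{equation}\label{eqn:avoid}
H_n([S,\infty])\cap\NNN\cap[s_0,S-\eps]=\emptyset\qquad\mbox{for }1\leq n\leq m(S),
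\end{equation}
because an orbit that meets a point of $\NNN$ never rises above that point afterwards.

\smallskip
{\em Step 1: all gaps are bounded, and those far enough out have length at most $2\eps$.} An unbounded gap with return time $n$ is impossible, since $H_n(s)\to a_n<\infty$ as $s\to\infty$. If $M=(y,y')$ has length greater than $2\eps$ and its midpoint $S$ is large, then $H_{m(S)}(y')\in M$. This contradicts part 1 of lemma~\ref{lem:gap}.

\smallskip
{\em Step 2: for large $l$, $a_l\leq1+\max_{j<l}a_j$.} Suppose that $b=a_l$ is large and that $a_j<b-1$ for all $j<l$. Then $m(b)\geq l$, so $H_l$ is regular on $[b,\infty]$. By step 1, $[b-3\eps,b-\eps]$ meets $\NNN$. By (\ref{eqn:avoid}) the interval $H_l([b,\infty])$, which contains $b$, lies above $b-3\eps$. Since $H_l$ is monotone, lemma~\ref{lem:trap} gives
$$H_l([b,\infty])=[b',b],\qquad b-3\eps<b'<b.$$

Let $T$ be the interval of points of height greater than $b-1$ around the pole nearest to $g^{l-1}(t)$. Take the largest interval around $t$ on which $g^{l-1}$ is defined. The endpoints of its image are among the points $\pm g^j(t)$, $0\leq j\leq l-2$, and these have height less than $b-1$. So $g^{l-1}$ maps an interval $Z=(t-\alpha,t+\beta)$ containing $[t-w(b),t]$ diffeomorphically onto $T$.

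The hyperbolic length of $g^{l-1}([t-w(b),t])$ in $T$ is
$$\int_{b'}^b\frac{2(b-1)\,ds}{s^2-(b-1)^2}\leq\int_{b'}^b\frac{ds}{s-(b-1)}\leq\log\frac1{1-3\eps}.$$
The hyperbolic length of $[t-w(b),t]$ in $Z$ is at least $\log\big(\alpha/(\alpha-w(b))\big)$. Lemma~\ref{lem:pick} therefore gives $\alpha\geq w(b)/(3\eps)$. Since $1/(3\eps)>e^2$, it follows from (\ref{eqn:w}) that $\alpha>w(b-1)$ when $b$ is large. The points of $g^{l-1}((t-\alpha,t])$ have heights in $(b-1,b]$. So $H_l$ is regular and greater than $b-1$ on $[b-1,\infty]$, contrary to lemma~\ref{lem:trap}.

\smallskip
{\em Step 3: expansion along the records.} Let $r_k=a_{l_k}$, $k=1,2,\ldots$, be the successive terms of the sequence $(a_n)$ that exceed all earlier terms. Then $r_k\to\infty$, and $r_k$ lies in a gap $M_k$ with return time $n_k=l_{k+1}-l_k$. Fix $k_0$ such that for $k\geq k_0$ the gap $M_k$ lies above $s_0+1$, $|M_k|\leq2\eps$ and $r_{k+1}\leq r_k+1$.

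Let $K>k_0$ be large and put $S=r_K+4\eps$. Then $m(S)>l_K$. For $k_0\leq k\leq K$ the interval $I_k=H_{l_k}([S,\infty])$ contains $r_k$. By (\ref{eqn:avoid}) it contains neither endpoint of $M_k$, so $I_k\subset M_k$.

For $s\in[S,\infty)$ and $k_0\leq k<K$, set $\sigma_k=H_{l_k}(s)$ and $d_k=H_{l_{k+1}}(s)-\sigma_k$. Then $0<d_k\leq1+4\eps$. Part 2 of lemma~\ref{lem:gap} gives
$$|H_{n_k}'(\sigma_k)|\geq1+25d_k\geq e^{3d_k}.$$
The last inequality holds by convexity, since $27>e^{3.12}$. As $\sum d_k\geq r_K-r_{k_0}-1$, we obtain
$$|I_K|\geq e^{3(r_K-r_{k_0}-1)}\,|I_{k_0}|.$$
The height of $g^{l_{k_0}-1}(x)$ has non-zero derivative at $x=t$. So by (\ref{eqn:w}), $|I_{k_0}|\geq ce^{-2r_K}$ with $c>0$ independent of $K$. Hence $|I_K|\to\infty$, whereas $|I_K|\leq|M_K|\leq2\eps$.
\end{proof}

\section{The Dynamic Plane: typical orbits}

We write $z_n=f^n(z)$. For $L\geq t$, let $B_L$ be the set of points $z$ that are not prepoles and satisfy $|\re z_n|\leq L$ for all $n\geq0$.

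\Definition An integer $n$ is a {\em $\rho$-time} for $z$ if the branch of $f^{-n}$ that sends $z_n$ to $z$ extends holomorphically to $D(z_n,\rho)$. The extension is then univalent.

\begin{prop}\label{prop:times}
Let $z\in B_L$ and suppose that its orbit never meets $\XXX$. Then for some $\rho>0$, some point of this orbit has infinitely many $\rho$-times.
\end{prop}
\begin{proof}
The finite postsingular points lie in $\XXX$, so the conclusion is clear unless $\dist(z_n,\XXX)\to0$. We assume this convergence. Fix a small $\delta>0$ with $\cos2\delta>e^{-\eps}$. Replacing $z$ by an iterate, we may assume that $\dist(z_n,\XXX)<\delta$ for all $n$. Suppose that for every $\rho>0$ the point $z$ has only finitely many $\rho$-times.

We claim that if $\delta$ is small enough, depending on $t$ and $L$, then for all $j\geq0$
\begin{equation}\label{eqn:left}
t-|\re z_{j+1}|\geq t\,(1-\tanh Y_j)\cos2\delta,\qquad Y_j=\max(1,|\im z_j|).
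\end{equation}
Write $z_j=x+iy$. If $|x|<\delta$, then
$$t-|\re z_{j+1}|=t\,\frac{\cos2x+e^{-2|y|}}{\cos2x+\cosh2y}\geq t\cos2\delta\;\frac{1+e^{-2|y|}}{1+\cosh2y}=t\,(1-\tanh|y|)\cos2\delta.$$
Otherwise $|y|<\delta$. Choose $\theta>0$ so that $|f|>L+1$ within distance $\theta$ of the poles. If $z_j$ is that close to a pole, then $|\im z_{j+1}|>1$, and so $|\re z_{j+1}|<\delta$. If it is not, then $|\re z_{j+1}|={\rm O}(\delta)$, because $f$ is imaginary on $\RR$. Either way $|\re z_{j+1}|\leq t/2$, and (\ref{eqn:left}) follows.

Next we show how the failure of a pull-back produces a real interval:
\begin{quote}
$(*)$ Let $D$ be a disk with real center that contains $z_n$ and misses $i\RR$. If the branch of $f^{-n}$ sending $z_n$ to $z$ does not extend to $D$, then there are $0\leq j<n$ and $k\geq0$ such that $g^k$ is defined on $[\,|\re z_{j+1}|,t\,]$ and maps this interval into $D$ or into $-D$.
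\end{quote}
Pull $D$ back along $z_n,z_{n-1},\ldots$. The process can stop only at an asymptotic value. So for some $0\leq j<n$, the branch of $f^{-(n-j-1)}$ sending $z_n$ to $z_{j+1}$ extends to $D$ and takes one of the values $\pm t$ there. Since $D$ misses $i\RR$, the number $n-j-1$ is even, say $2k$. Changing signs, we obtain a branch $\psi$ of $g^{-k}$, on $D$ or on $-D$, whose image contains $t$ and one of $\pm z_{j+1}$. It is real near $g^k(t)$, and hence on the whole real diameter. Let $Z\ni t$ be the image of this diameter. By lemma~\ref{lem:pick}, one of $\pm z_{j+1}$ lies in $D(Z)$, so its real part lies in $Z$. As $|\re z_{j+1}|<t$ by (\ref{eqn:left}), the interval $Z$ contains $[\,|\re z_{j+1}|,t\,]$. This proves $(*)$.

\smallskip
{\em Case 1: the orbit is bounded.} By (\ref{eqn:left}) there is an $r>0$ with $|\re z_{j+1}|\leq t-r$ for all $j$. The fixed point $0$ is repelling and the orbit does not land on it. So the orbit accumulates at a non-zero point of $\XXX$. Applying $f$ if necessary, it accumulates at a real point $x_*\neq0$.

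For $0<\rho<|x_*|/2$, the disk $D=D(x_*,2\rho)$ contains $D(z_n,\rho)$ for infinitely many $n$. So $(*)$ applies, and gives a $k$ such that $g^k$ is defined on $[t-r,t]$ and maps it onto an interval of length at most $4\rho$. As $\rho\to0$ these $k$ must tend to infinity. This contradicts lemma~\ref{lem:homt}.

\smallskip
{\em Case 2: $|\im z_n|$ is unbounded.} Consider the times $n$ at which
$$Y=|\im z_{n+1}|>Y'=\max_{j\leq n}|\im z_j|.$$
Both $Y$ and $Y'$ tend to infinity along these times. Let $c$ be the pole nearest to $z_n$ and put $s(\zeta)=t/(c-\zeta)$. Then $f(\zeta)=is(\zeta)+{\rm O}(|c-\zeta|)$ near $c$. Since $\re z_{n+1}\to0$ along these times, $s(z_n)=\sigma Y+o(1)$ with $\sigma=\pm1$. Set
$$D=\{\zeta:|s(\zeta)-\sigma Y|<\eps/2\}.$$
For large $Y$ this is a round disk with real center that contains $z_n$ and misses $i\RR$. Moreover $f$ is univalent on $D$ and $f(D)\supset D(z_{n+1},\eps/4)$. For large $n$, the integer $n+1$ is not an $\eps/4$-time, so $(*)$ applies to $D$.

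By (\ref{eqn:left}), (\ref{eqn:w}) and the choice of $\delta$, we have $t-|\re z_{j+1}|\geq w(Y'+\eps/2)$ when $Y'$ is large. Therefore
\begin{equation}\label{eqn:almost}
H_{k+1}\mbox{ is regular on }[Y'+\eps/2,\infty],\mbox{ with values in }(Y-\eps/2,Y+\eps/2).
\end{equation}
Lemma~\ref{lem:trap} now gives $Y<Y'+\eps$. Given any large $S$, choose the time $n$ for which $Y'\leq S-\eps/2<Y$. Then $Y<S+\eps/2$. By (\ref{eqn:almost}), $H_{k+1}$ is regular on $[S,\infty]$ with values in $(S-\eps,S+\eps)$. This contradicts proposition~\ref{prop:real}.
\end{proof}

\begin{thm}\label{thm:typical}
For almost every $z\in\CC$ the sequence $\re f^n(z)$ is unbounded.
\end{thm}
\begin{proof}
Suppose that some $B_L$ has positive area. The points whose orbits meet $\XXX$ form a null set, so we may choose a density point $z$ of $B_L$ outside it. The iterates of $z$ are also density points, because $f$ is a local diffeomorphism and $f(B_L)\subset B_L$. By proposition~\ref{prop:times} we may assume that $z$ has infinitely many $\rho$-times $n$. Let $\psi_n$ be the corresponding branches and set $\tau_n=|\psi_n'(z_n)|$. By the Koebe one-quarter theorem, $D(z,\rho\tau_n/4)$ contains no prepole of order at most $n$. Hence $\tau_n\to0$.

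Choose $\zeta\in D(z_n,\rho/2)$ at distance at least $\rho/4$ from $\XXX$. The branch $\psi_n$ continues univalently from $\zeta$ to the open quadrant containing $\zeta$. Consider the rectangle of width $L+1$ and height $1$ that has a corner at $\zeta$ and extends away from both axes. It stays at distance at least $\rho/4$ from $\XXX$, and it contains a unit square $Q$ on which the real part exceeds $L$ in absolute value.

Apply the Koebe distortion theorem in $D(z_n,\rho)$ and then in the quadrant. We find a constant $C=C(L,\rho)$ such that $\psi_n(Q)$ lies in $D(z,C\tau_n)$ and has area at least $\tau_n^2/C$. But $\psi_n(Q)$ misses $B_L$. So $z$ is not a density point of $B_L$.
\end{proof}

\section{The Dynamic Plane: invariant line fields}

\subsection{First entry domains}

Fix an integer multiple $L$ of $\pi$ with $L>t+1$, and set
$$A=\{\zeta:|\re\zeta|>L\}-\RR.$$
This set is a union of four quarter planes. It misses $\XXX$, and $f(\partial A\cap\CC)\subset\XXX\cup\{\infty\}$.

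Fix $N\geq1$. By theorem~\ref{thm:typical}, for almost every $z$ there is a first $n\geq N$ such that $\zeta=f^n(z)$ lies in $A$. Let $A'$ be the quarter plane containing $\zeta$, and let $\psi$ be the branch of $f^{-n}$ with $\psi(\zeta)=z$. It extends univalently to whichever of the half planes $\{\re\zeta>t\}$ and $\{\re\zeta<-t\}$ contains $A'$.

For $N\leq j<n$, the connected set $f^j(\psi(A'))$ misses $\partial A$, since otherwise $A'$ would meet $\XXX$. It contains $z_j\notin A$, and so it misses $A$. Thus every point of $\psi(A')$ has the same first entry time $n$. It follows that {\em the domains $\psi(A')$ are pairwise disjoint and cover almost all of the plane.}

For $z=\psi(\zeta)$ with $\zeta\in A'$, define
$$\nu_N(z)=(|\re\zeta|-t)\left|\frac{\psi''(\zeta)}{\psi'(\zeta)}\right|,\qquad\beta_N(z)=(|\re\zeta|-t)\,|\psi'(\zeta)|.$$
Since $\psi$ is univalent on $D(\zeta,|\re\zeta|-t)$, Bieberbach's inequality gives $\nu_N\leq4$. By the one-quarter theorem, $\beta_N(z)$ is at most four times the distance from $z$ to the prepoles of order at most $N$. Hence
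\begin{equation}\label{eqn:beta}
\beta_N\to0\quad\mbox{locally uniformly as }N\to\infty.
\end{equation}

\begin{lemma}\label{lem:affine}
If $\mu$ is an invariant Beltrami differential, then $\nu_N(z)\to0$ for almost every $z$ with $\mu(z)\neq0$.
\end{lemma}
\begin{proof}
By (\ref{eqn:inv}), $\mu$ is $\pi$-periodic. Let $z$ be a Lebesgue point of $\mu$ with $\mu(z)\neq0$ at which all the $\nu_N$ are defined. For each $N$ take $\zeta$ and $\psi$ as above. Set $h=\re\zeta-t$ if $\re\zeta>0$ and $h=\re\zeta+t$ otherwise, so that $|h|\geq1$. The map
$$\Psi_N(u)=\frac{\psi(\zeta+hu)-z}{h\psi'(\zeta)}$$
is univalent on $\Pi=\{\re u>-1\}$. It satisfies $\Psi_N(0)=0$, $\Psi_N'(0)=1$ and $|\Psi_N''(0)|=\nu_N(z)$. These maps form a normal family, so it suffices to show that every limit $\Psi$ is affine.

The function $\mu_N(u)=\mu(\zeta+hu)$ has the period $p_N=\pi\lceil|h|\rceil/|h|\in[\pi,2\pi]$. By (\ref{eqn:inv}),
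$$\mu_N(u)=\mu\big(z+h\psi'(\zeta)\Psi_N(u)\big)\cdot\frac{\overline{\psi'(\zeta)}}{\psi'(\zeta)}\cdot\frac{\overline{\Psi_N'(u)}}{\Psi_N'(u)}.$$
Since $|h\psi'(\zeta)|=\beta_N(z)\to0$ and $z$ is a Lebesgue point, the first factor tends to $\mu(z)$ in $L^1_{loc}(\Pi)$. Passing to a further subsequence, $p_N\to p\in[\pi,2\pi]$, and $\mu_N$ converges in $L^1_{loc}(\Pi)$ to a non-zero constant multiple of $\overline{\Psi'}/\Psi'$. This limit has period $p$.

So the holomorphic function $\Psi'(u+p)/\Psi'(u)$ is real valued, and is therefore a constant $a\neq0$. Integrating,
$$\Psi(u+p)=a\Psi(u)+b.$$
This relation extends $\Psi$ to an entire function. The extension is injective, because any two points can be moved into $\Pi$ by the same multiple of $p$. Hence $\Psi$ is affine.
\end{proof}

\subsection{Hardy's inequality}

\begin{lemma}\label{lem:hardy}
For every smooth real function $\chi$ with compact support in $\CC$, and every $N$,
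$$\int_\CC\chi^2\leq8\int_\CC\big(\chi^2\nu_N^2+|\nabla\chi|^2\beta_N^2\big).$$
\end{lemma}
\begin{proof}
We first recall Hardy's inequality. Let $U\in L^2(L,\infty)$ be smooth on $[L,\infty)$. Integrate the derivative of $(x-L)|U|^2$ up to points $R_j\to\infty$ at which $R_j|U(R_j)|^2\to0$. This gives $\int|U|^2\leq2\int(x-L)|U||U'|$, and so
$$\int_L^\infty|U|^2\,dx\leq4\int_L^\infty(x-L)^2|U'|^2\,dx.$$

Consider one first entry domain $\psi(A')$. We take $A'$ in the right half plane, the other case being symmetric. For fixed $y$, set
$$U(x)=\chi(\psi(x+iy))\,\psi'(x+iy).$$
The integral of $|U|^2$ over $A'$ equals $\int_{\psi(A')}\chi^2$, which is finite. So Hardy's inequality applies for almost every $y$. Since $|U'|\leq|\chi\circ\psi|\,|\psi''|+|(\nabla\chi)\circ\psi|\,|\psi'|^2$ and $x-L\leq x-t$,
$$(x-L)^2|U'|^2\leq2\,\Big(\big(\chi^2\nu_N^2+|\nabla\chi|^2\beta_N^2\big)\circ\psi\Big)\,|\psi'|^2.$$
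Integrating in $y$ and changing variables gives the required inequality with both integrals taken over $\psi(A')$. Summing over the first entry domains completes the proof.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $\lambda^2\in\RR$ and $J_\lambda=\Chat$. Then every Beltrami differential invariant under $f_\lambda$ vanishes almost everywhere. In particular, $f_\lambda$ carries no invariant line field.
\end{thm}
\begin{proof}
A real $\lambda$ is hyperbolic by (K2) unless $\lambda=\pm1$, and then $0$ is parabolic. So $\lambda$ is imaginary, and we may assume that $f_\lambda=f$.

Let $\mu$ be invariant and set $E=\{\mu\neq0\}$. Let $N\to\infty$ in lemma~\ref{lem:hardy}. The term containing $\beta_N$ tends to zero by (\ref{eqn:beta}). We have $\nu_N\leq4$, and $\nu_N\to0$ almost everywhere on $E$ by lemma~\ref{lem:affine}. By dominated convergence,
$$\int_\CC\chi^2\leq128\int_{\CC-E}\chi^2$$
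for every test function $\chi$. If $E$ had a density point $z_0$, this would fail for $\chi(z)=\chi_0((z-z_0)/r)$, where $\chi_0$ is a fixed non-zero test function and $r$ is small. So $E$ has zero area.
\end{proof}

\begin{remark}
For $\lambda=it$, the hypothesis $J_\lambda=\Chat$ holds whenever there is no attracting or parabolic cycle. By the classification in \cite{KK}, the only other stable behavior is a Siegel disk. Its boundary would lie in the closure of the postsingular set, hence in $[-|t|,|t|]\cup i\RR\cup\{\infty\}$, and so the disk would contain a pole. In particular the theorem applies to the infinitely renormalizable map of \cite{CJK1}.
\end{remark}

\begin{cor}\label{cor:rigid}
If $\lambda^2\in\RR$ and $J_\lambda=\Chat$, then $f_\lambda$ is quasiconformally conjugate to no other map in $\FFF$.
\end{cor}
\begin{proof}
The Beltrami coefficient of a quasiconformal conjugacy from $f_\lambda$ to $f_{\lambda'}$ is invariant, so it vanishes. The conjugacy fixes $\infty$ and is therefore affine. It sends the omitted values $\pm\lambda i$ to $\pm\lambda'i$, and so fixes their midpoint $0$. Comparing multipliers at $0$ gives $\lambda'=\lambda$.
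\end{proof}

\section{The parameter space}

\begin{thm}\label{thm:param}
Every component of the J-stable set of $\FFF$ that meets the real or the imaginary axis is hyperbolic. If $\lambda^2\in\RR$ and $\lambda\neq0$ is not hyperbolic, then every neighborhood of $\lambda$ contains a virtual center, and so meets both components of a hyperbolic pair. In particular,
$$\RR\cup i\RR\subset\overline{\HHH}.$$
\end{thm}
\begin{proof}
Suppose that $\lambda^2\in\RR$ and that $\lambda$ lies in a non-hyperbolic component of the J-stable set. Then $J_\lambda=\Chat$ by (K3), and (K4) contradicts corollary~\ref{cor:rigid}. This proves the first assertion.

Now let $\lambda\neq0$ be a non-hyperbolic parameter on the axes. By what we have just shown, it is not J-stable. Suppose that a disk $V\subset\CC-\{0\}$ around $\lambda$ contains no parameter for which the asymptotic values are prepoles. Lifting repeatedly through the covering maps, we see that each prepole continues holomorphically over $V$, and that distinct prepoles remain distinct. By (K1) and the $\lambda$-lemma \cite{MSS}, this motion extends to a holomorphic motion of the Julia set that respects the dynamics. So $\lambda$ is J-stable, a contradiction. Hence $V$ contains a parameter whose asymptotic values are prepoles, and (K5) applies to it.
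\end{proof}

Two questions remain. The first is whether the imaginary axis contains an interval free of hyperbolic parameters. In the real quadratic family such intervals were excluded by Graczyk and \'Swi\c{a}tek \cite{GS} and by Lyubich \cite{Ly}, who showed that maps with the same combinatorics are quasiconformally conjugate. Corollary~\ref{cor:rigid} supplies the other half of that strategy for $\FFF$. But the available rigidity theorems, such as \cite{CvS}, require critical points of finite order, and we have not been able to prove one for the flat singularities of $g$. The second question is the Density Conjecture for $\lambda^2\notin\RR$. Our argument does not reach it, because sections 4, 5 and 6 all use the invariance of $\RR\cup i\RR$.

\end{document}
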